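\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title{Cyclic quadrilaterals in continuous curves near smooth ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the rectangular and cyclic quadrilateral peg problems for all Jordan curves that are uniformly close to a smooth curve, relative to its reach. Near a circle we give an explicit bound. This extends Matschke's annulus theorem from squares to all cyclic quadrilaterals, and to polynomial inscriptions of every degree.
\end{abstract}

\maketitle

\section{Introduction}

A plane set \emph{inscribes} a polygon $Q$ if it contains the vertices of an orientation-preserving similar copy of $Q$. The rectangular peg problem asks whether every Jordan curve inscribes every rectangle. Greene and Lobb proved that smooth curves inscribe all rectangles \cite{rect}, and even all cyclic quadrilaterals \cite{cyclic}. Asano and Ike obtained all rectangles in Liouville regular curves, which include the rectifiable ones \cite{AI,AI2}. An arbitrary Jordan curve inscribes rectangles with a set of aspect ratios of positive measure \cite{measure}, but no particular ratio is known to belong to that set.

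The theorems above that prescribe the shape all restrict the curve at arbitrarily small scales. For squares, a parity argument sometimes removes the need for this. Matschke showed that any closed curve winding around the annulus $1\le |z|\le 1+\sqrt2$ inscribes a square \cite{survey}. That argument is not available for other rectangles, whose inscriptions cancel algebraically. In this paper we prove such results for every cyclic quadrilateral. We do not settle the problem for unrestricted Jordan curves, which remains open even for the square.

A smooth Jordan curve has \emph{reach at least $b$} if its normal exponential map is an embedding on the normal vectors of length less than $b$. Our first result is the following.

\begin{thm}\label{stable}
For every cyclic quadrilateral $Q$ there is a constant $\delta>0$ with the following property. Let $\gamma_0:S^1\to\C$ be a smooth embedding with reach at least $b$. If $\gamma:S^1\to\C$ is continuous and injective and $\sup|\gamma-\gamma_0|<\delta b$, then $\gamma$ inscribes a copy of $Q$ of diameter at least $\delta b$.
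\end{thm}

Thus it suffices for a curve to look smooth at a single scale. Some hypothesis is necessary, since a quadrilateral that inscribes in the circle and in every triangle is an isosceles trapezoid \cite{pak}.

Near a circle we can say more. Let $d\ge1$ and $m=2d+2$, and let $Q=\{q_1,\dots,q_m\}$ be a set of $m$ points on the unit circle. Define
$$\rho(Q)=\inf_p\ \frac{\max_j|p(q_j)|}{\min_j|p(q_j)|},$$
where $p$ ranges over the complex polynomials of degree at most $d$ that have a zero on the unit circle and none on $Q$. We will see that $\rho(Q)>1$.

\begin{thm}\label{annulus}
Let $0<r\le R\le\rho(Q)r$, and let $K$ be a compact subset of $\{r\le|z|\le R\}$ that separates $0$ from $\infty$. Then $p(Q)\subset K$ for some polynomial $p$ of degree exactly $d$ whose zeros lie in the closed unit disc.
\end{thm}

For $d=1$ this says that $K$ inscribes $Q$. Suppose $Q$ is a rectangle whose diagonals meet at an angle $\theta\le\pi/2$. For $|u|=1$, the square of the ratio belonging to $p(z)=z-u$ is $(1+M)/(1-M)$, where $M=\max_j\operatorname{Re}(\bar uq_j)$. The least value of $M$ is $\sin(\theta/2)$, so
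$$\rho(Q)=\frac{1+\tan(\theta/4)}{1-\tan(\theta/4)}.$$
For the square this is Matschke's constant $1+\sqrt2$. The set $K$ need not contain any arc; general separating continua are known to inscribe some rectangle, of unspecified shape \cite{continua}. For larger $d$, Theorem \ref{annulus} gives, for these sets $K$, the polynomial inscriptions that Greene and Lobb conjectured for smooth curves \cite{poly}.

We deduce Theorem \ref{annulus} from a statement with one curve for each point of $Q$. The space $\mathcal T$ of real trigonometric polynomials of degree at most $d$ has dimension $2d+1$, and a nonzero element has at most $2d$ zeros. So there are real numbers $\tau_1,\dots,\tau_m$, all nonzero and unique up to a common factor, such that
\begin{equation}\label{relation}
\sum_j\tau_jS(q_j)=0\qquad\text{for all }S\in\mathcal T.
\end{equation}
In particular $\sum_j\tau_j=0$. For a rectangle labelled in cyclic order, $\tau=(1,-1,1,-1)$.

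\begin{thm}\label{several}
Let $0<r<R<\rho(Q)r$. Let $\gamma_1,\dots,\gamma_m$ be Jordan curves in $\{r\le|z|\le R\}$ whose interiors contain $0$ and have areas $A_j$ satisfying $\sum_j\tau_jA_j=0$. Then there is a polynomial $p$ of degree exactly $d$, with zeros in the closed unit disc, such that $p(q_j)\in\gamma_j$ for all $j$. The statement fails for every $R>\rho(Q)r$.
\end{thm}

This is a counterpart for closed curves of Tao's quadripartite periodic problem \cite{tao}, treated in \cite{valerio,sadr}.

\section{The symplectic setup near a smooth curve}

We begin with the construction of \cite{cyclic}. Label the vertices of the cyclic quadrilateral $Q$ as $A,B,C,D$, with the diagonals meeting at $(1-s_1)A+s_1C=(1-s_2)B+s_2D$, where $0<s_1,s_2\le1/2$. By the intersecting chords theorem, there is an angle $\phi$ for which the linear isomorphisms
\begin{align*}
F_1(z_1,z_2)&=\big((1-s_1)z_1+s_1z_2,\ e^{i\phi}\sqrt{s_1(1-s_1)}\,(z_1-z_2)\big),\\
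F_2(z_1,z_2)&=\big((1-s_2)z_1+s_2z_2,\ \sqrt{s_2(1-s_2)}\,(z_1-z_2)\big)
\end{align*}
satisfy $F_1(A,C)=F_2(B,D)$. Write $u(P)$ for the second coordinate of $P\in\C^2$. If $u(P)\ne0$, then $F_1^{-1}(P)$ and $F_2^{-1}(P)$ are the diagonals of a copy of $Q$ whose diameter is a fixed multiple of $|u(P)|$. The map $F_i$ pulls the standard symplectic form of $\C^2$ back to $(1-s_i)\omega\oplus s_i\omega$, where $\omega$ is the area form on $\C$. For a smooth Jordan curve $\Gamma$, we therefore have Lagrangian tori $T_i(\Gamma)=F_i(\Gamma\times\Gamma)$. We use two published results.

\begin{itemize}
\item (Greene and Lobb \cite{cyclic}.) The tori $T_1(\Gamma)$ and $T_2(\Gamma)$ meet cleanly along $\Gamma\times\{0\}$. Surgery in an arbitrarily small neighborhood of this circle turns their union into an immersed Lagrangian torus of minimum Maslov number $4$. Its self-intersections are the remaining points of $T_1(\Gamma)\cap T_2(\Gamma)$.
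\item (Polterovich \cite{polt} and Viterbo \cite{viterbo}.) An embedded Lagrangian torus in $\C^2$ has minimum Maslov number $2$.
\end{itemize}

We will build tori that agree near $u=0$ with those of a curve having no small inscriptions, and that agree far from $u=0$ with those of $\gamma$.

For the rest of this section, $\gamma_0$ has reach at least $1$ and is parameterized by arclength $x\in\R/L\Z$, and $\gamma$ is a \emph{smooth} embedding with $|\gamma(x)-\gamma_0(x)|<\delta$. We take $\delta$ sufficiently small in terms of $Q$, and all implied constants depend only on $Q$.

In normal coordinates $(x,n)$, with $|n|<1$, we have $\omega=(1-\kappa(x)n)\,dx\wedge dn$, where the curvature satisfies $|\kappa|\le1$. Since $|\nabla x|\le2$ on $\{|n|\le1/2\}$,
\begin{equation}\label{lip}
|x(z)-x(z')|\le2|z-z'|\qquad\text{if }|n(z)|,|n(z')|\le\tfrac14\text{ and }|z-z'|\le\tfrac12.
\end{equation}
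Differences of $x$-coordinates are always measured in $\R/L\Z$.

\begin{lem}\label{straighten}
There is a smooth function $g$ with $|g|=O(\delta)$ and $|g'|=O(\sqrt\delta)$, and an area-preserving diffeomorphism $\psi$ of $\C$ that takes the curve $\Gamma=\{n=g(x)\}$ onto $\gamma$. Moreover, $\psi$ is supported in the annulus $E=\{|n|\le10\delta\}$ and moves each point by $O(\sqrt\delta)$.
\end{lem}

\begin{proof}
Choose equally spaced points $x_k\in\R/L\Z$ with spacing $h\in[\sqrt\delta,2\sqrt\delta]$. The curve $\gamma$ lies in $\{|n|<\delta\}$ and separates the boundary circles of $E$. By \eqref{lip}, its points on the normal segment $x=x_k$ have parameters within $2\delta$ of $x_k$. Hence they all lie on a subarc of $\gamma$ contained in $\{|x-x_k|\le4\delta\}$.

Descend this segment from the top of $E$ until just before it meets $\gamma$. Then run alongside the subarc to the lowest point of $\gamma$ on the segment, cross $\gamma$ there, and continue down. This gives a smooth simple arc $\sigma_k$ in $\{|x-x_k|<5\delta\}$ that meets $\gamma$ once, transversally, and agrees with the segment where $|n|\ge\delta$. The signed area between $\sigma_k$ and the segment has absolute value at most $20\delta^2$. We make it zero by bending $\sigma_k$ within $\{|x-x_k|<5\delta,\ \delta<n<10\delta\}$.

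The part of $E$ between $\sigma_k$ and $\sigma_{k+1}$ now has the same area as the column $E\cap\{x_k\le x\le x_{k+1}\}$. The area of its portion below $\gamma$ lies between the areas of the column below $n=-2\delta$ and below $n=2\delta$. Choose a bump function $0\le\beta_k\le1$, supported in $(x_k,x_{k+1})$ and equal to $1$ on the middle half, with $|\beta_k'|=O(1/h)$. For some $c_k$ with $|c_k|\le5\delta$, the part of the column below $n=c_k\beta_k(x)$ has exactly the area of that portion. Put $g=\sum_kc_k\beta_k$.

Let $\mathcal G$ be the grid formed by $\partial E$, $\Gamma$ and the normal segments. Let $\mathcal G'$ be the grid formed by $\partial E$, $\gamma$ and the $\sigma_k$. They cut $E$ into discs, and corresponding discs have equal areas. By the smooth Schoenflies theorem, there is a diffeomorphism $f$ of $E$, equal to the identity near $\partial E$, that carries $\mathcal G$ to $\mathcal G'$ and each disc to the corresponding one.

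We correct $f$ by Moser's method. Write $f^*\omega-\omega=d\alpha$ with $\alpha$ vanishing near $\partial E$. The integral of $\alpha$ around each disc of $\mathcal G$ is zero, so $\alpha$ has a primitive along $\mathcal G$. The curves of $\mathcal G$ meet transversally, so this primitive extends to a smooth function on $E$ that is locally constant near $\partial E$. After subtracting its differential, we may assume that $\alpha$ vanishes on vectors tangent to $\mathcal G$. The vector field $X_t$ defined by $\iota_{X_t}(\omega+t\,d\alpha)=-\alpha$ is then tangent to $\mathcal G$. Its time-one map $f_1$ preserves each disc, and $\psi=f\circ f_1$ preserves $\omega$. The union of two corresponding discs has diameter $O(\sqrt\delta)$, which gives the last assertion.
\end{proof}

Write $T_i=T_i(\Gamma)$. The next lemma says that these tori separate at a definite rate as they leave their common circle.

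\begin{lem}\label{gap}
There are constants $c,\eta\in(0,1)$, depending only on $Q$, such that every $P\in T_1$ with $|u(P)|\le\eta$ satisfies $\operatorname{dist}(P,T_2)\ge c|u(P)|$.
\end{lem}

\begin{proof}
Suppose the inequality fails, and put $\ell=|u(P)|>0$. The copy of $Q$ determined by $P$ has diameter proportional to $\ell$, and each vertex is within $O(c\ell)$ of a point of $\Gamma$. By \eqref{lip}, these four points lie on an arc of $\Gamma$ of length $O(\ell)$. Since $|\kappa|\le1$ and $|g'|=O(\sqrt\delta)$, the tangent direction varies by $O(\ell+\sqrt\delta)$ along that arc. So all four vertices are within $O\big((c+\eta+\sqrt\delta)\ell\big)$ of a line. This is impossible when $c$, $\eta$ and $\delta$ are small, because the vertices of $Q$ are not collinear.
\end{proof}

We now splice the tori of $\Gamma$ to those of $\gamma$. We have no bounds on the derivatives of $\psi$, so we use a commutator with a map that displaces its support. This device is familiar from Hofer geometry \cite{EP}.

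\begin{lem}\label{splice}
There is a constant $a\in(0,\eta/4)$, depending only on $Q$, and for $i=1,2$ there is a smooth family of Lagrangian embeddings $\Phi_i^t:T_i\to\C^2$, $t\in[0,1]$, starting at the inclusion, such that:
\begin{enumerate}
\item[(a)] $\Phi_i^t$ moves each point by $O(\sqrt\delta)$;
\item[(b)] $\Phi_i^t(P)=P$ whenever $|u(P)|\le2a$;
\item[(c)] $\Phi_i^1(P)\in T_i(\gamma)$ whenever $|u(P)|\ge\eta/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y=\int_{g(x)}^n(1-\kappa(x)\nu)\,d\nu$. In the coordinates $(x,y)$ on $\{|y|<1/4\}$, we have $\omega=dx\wedge dy$ and $\Gamma=\{y=0\}$. The support of $\psi$ lies in $\{|y|<20\delta\}$.

Fix $i$, write $s=s_i$, and use $F_i$ to identify $T_i$ with $\Gamma\times\Gamma$. Denote the coordinates on the two factors by $(x_1,y_1)$ and $(x_2,y_2)$. On $\Gamma\times\Gamma$ we have $|u|\le|x_1-x_2|$. Put $\sigma=\eta/8$. By \eqref{lip}, we can choose $a\in(0,\eta/4)$, the same for both values of $i$, so that $|u|\le2a$ implies $|x_1-x_2|<\sigma$.

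Let $k:\R/L\Z\to[0,20\delta]$ be smooth, with $k(x)=0$ for $|x|\le2\sigma$ and $k(x)=20\delta$ for $|x|\ge3\sigma$. Define
$$G_t(x_1,y_1,x_2,y_2)=\Big(x_1,\ y_1+\frac{t\,k(x_1-x_2)}{1-s},\ x_2,\ y_2-\frac{t\,k(x_1-x_2)}{s}\Big).$$
This map preserves $(1-s)\omega\oplus s\omega$, because $d(x_1-x_2)\wedge d\big(k(x_1-x_2)\big)=0$. So does $\Psi=\psi\times\psi$. Let $\Phi_i^t$ be the restriction to $\Gamma\times\Gamma$ of
$$\Psi\circ G_t\circ\Psi^{-1}\circ G_t^{-1}.$$
All the intermediate points have $|y_1|,|y_2|=O(\delta)$, so this is a well-defined Lagrangian embedding. It is the inclusion for $t=0$. Each of the four maps moves points by $O(\sqrt\delta)$, which proves (a).

If $|u(P)|\le2a$, then both $P$ and $\Psi^{-1}(P)$ satisfy $|x_1-x_2|<2\sigma$. Both are fixed by $G_t$, which proves (b).

If $|u(P)|\ge\eta/2$, then $|x_1-x_2|>3\sigma$, so both components of $G_1^{-1}(P)$ lie outside the support of $\psi$. Hence $\Psi^{-1}$ fixes $G_1^{-1}(P)$, and $\Phi_i^1(P)=\Psi(P)\in\gamma\times\gamma$. This proves (c).
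\end{proof}

\begin{lem}\label{large}
The tori $T_1(\gamma)$ and $T_2(\gamma)$ have a common point with $|u|\ge\eta/2$.
\end{lem}

\begin{proof}
Suppose not. Take $\delta$ so small that the $\Phi_i^t$ move points by less than $ca/2$. Let $P\in T_1$ and $P'\in T_2$ satisfy $\Phi_1^1(P)=\Phi_2^1(P')$. Then $|P-P'|<ca$, so Lemma \ref{gap} shows that either $|u(P)|>\eta$ or $|u(P)|<a$.

In the first case, $P$, $P'$ and their common image all have $|u|\ge\eta/2$. By (c), this contradicts our supposition. In the second case, (b) gives $P=P'$, and then $u(P)=0$ by Lemma \ref{gap}. Thus $\Phi_1^1(T_1)$ and $\Phi_2^1(T_2)$ meet only along $\Gamma\times\{0\}$. By (a) and (b), they coincide with $T_1$ and $T_2$ in $\{|u|<a\}$.

Perform the surgery of Greene and Lobb on $T_1\cup T_2$ inside $\{|u|<a/2\}$. The resulting immersed torus has minimum Maslov number $4$, and by Lemma \ref{gap} it has no self-intersections in $\{|u|<a\}$. Apply $\Phi_1^t$ and $\Phi_2^t$ to the parts of $T_1$ and $T_2$ outside the surgery region. By (b), this gives a homotopy through Lagrangian immersions, which preserves the Maslov class. At $t=1$ the torus is embedded. This contradicts the theorem of Polterovich and Viterbo.
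\end{proof}

\section{The symplectic setup in an annulus}

In this section we prove Theorem \ref{several} for smooth curves. We use the Fej\'er--Riesz theorem: every nonnegative $S\in\mathcal T$ equals $|f|^2$ on the unit circle for a polynomial $f$ of degree at most $d$, and if $S$ is positive then $f$ can be chosen without zeros in the closed unit disc.

\begin{lem}\label{positive}
We have $\rho(Q)>1$. If $R<\rho(Q)r$ and $S\in\mathcal T$ satisfies $r^2\le S(q_j)\le R^2$ for all $j$, then $S$ is positive on the whole circle.
\end{lem}

\begin{proof}
If $\rho(Q)=1$, compactness gives a polynomial $p$ of degree at most $d$ with $|p|=1$ on $Q$ and a zero on the circle. Then $|p|^2-1$ is a nonzero element of $\mathcal T$ with $2d+2$ zeros, which is impossible.

If $S$ is not positive, some convex combination of $S$ and the constant $r^2$ has minimum zero. It equals $|f|^2$ for a polynomial $f$ of degree at most $d$ that has a zero on the circle and satisfies $r\le|f|\le R$ on $Q$. Hence $\rho(Q)\le R/r$.
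\end{proof}

Let $\T^m=(\R/2\pi\Z)^m$, and give $T^*\T^m$ the usual coordinates $(\theta,\xi)$. We identify $(\C\setminus\{0\})^m$ with an open subset of $T^*\T^m$ by
$$\theta_j=\arg z_j,\qquad \xi_j=\tau_j|z_j|^2.$$
The symplectic form becomes a weighted sum of area forms, as in \cite{poly}. Put
$$W=\Big\{\xi:\sum_j\xi_j=0\Big\},\qquad N=\{(\theta,\xi):\theta_1=\dots=\theta_m,\ \xi\in W\}.$$
Thus $N$ is the conormal bundle of the diagonal circle in $\T^m$. The key point is that a Hamiltonian image of $N$ meets the product of the annuli only in value vectors of polynomials of full degree.

\begin{lem}\label{sheet}
Let $R<\rho(Q)r$. There is a compactly supported Hamiltonian diffeomorphism $\Theta$ of $T^*\T^m$ with the following property. Every point of $\Theta(N)\cap\{r\le|z|\le R\}^m$ equals $(p(q_1),\dots,p(q_m))$ for a polynomial $p$ of degree exactly $d$ with zeros in the open unit disc.
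\end{lem}

\begin{proof}
By \eqref{relation}, the map $S\mapsto(\tau_jS(q_j))_j$ is an isomorphism $\mathcal T\to W$. Write $S_\xi$ for the preimage of $\xi$, and let $W_+\subset W$ be the open set on which $S_\xi$ is positive. For $\xi\in W_+$, let $c_k(\xi)$ be the Fourier coefficients of $\log S_\xi$, and put
$$h_\xi(z)=\tfrac12c_0(\xi)+\sum_{k\ge1}c_k(\xi)z^k.$$
The values $h_\xi(q_j)$ depend smoothly on $\xi$, and $\operatorname{Re}h_\xi=\frac12\log S_\xi$ on the circle. So $f_\xi=e^{h_\xi}$ agrees, up to a constant of modulus one, with the zero-free Fej\'er--Riesz factor of $S_\xi$. It follows that
$$p_\xi(z)=z^d\,\overline{f_\xi(1/\bar z)}$$
is a polynomial of degree exactly $d$ with zeros in the open unit disc. Writing $q_j=e^{it_j}$, we have
$$p_\xi(q_j)=\sqrt{S_\xi(q_j)}\,e^{i\varphi_j(\xi)},\qquad \varphi_j(\xi)=d\cdot t_j-\operatorname{Im}h_\xi(q_j).$$
The $\varphi_j$ are smooth real-valued functions on $W_+$, and $p_\xi$ depends smoothly on $\xi$.

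Let a dot denote the derivative in a direction $\dot\xi\in W$. On the unit circle, $\operatorname{Im}(\overline{p_\xi}\,\dot p_\xi)$ is an element of $\mathcal T$ whose value at $q_j$ is $S_\xi(q_j)\dot\varphi_j$. So \eqref{relation} gives $\sum_j\xi_j\dot\varphi_j=0$. The function $H_0(\xi)=\sum_j\xi_j\varphi_j(\xi)$ therefore satisfies
\begin{equation}\label{gradient}
\dot H_0=\sum_j\dot\xi_j\,\varphi_j(\xi)\qquad\text{for all }\dot\xi\in W.
\end{equation}

By Lemma \ref{positive}, the compact set $Y=\{\xi\in W:r^2\le\xi_j/\tau_j\le R^2\text{ for all }j\}$ lies in $W_+$. Choose a compactly supported smooth function $H$ on $\R^m$ that agrees with $H_0$ on a neighborhood of $Y$ in $W$, and let
$$\Theta(\theta,\xi)=(\theta+\nabla H(\xi),\xi).$$
This is a compactly supported Hamiltonian diffeomorphism. A point of $\Theta(N)$ in the product of the annuli has $\xi\in Y$. By \eqref{gradient}, the vector $\nabla H(\xi)-\varphi(\xi)$ is orthogonal to $W$, so its entries are all equal. Hence the point has $\theta_j=\varphi_j(\xi)+\alpha$ with $\alpha$ independent of $j$, and we can take $p=e^{i\alpha}p_\xi$.
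\end{proof}

It remains to find an intersection point. As in Hugelmeyer's treatment of periodic curves \cite{periodic}, we straighten each curve in its own factor and arrive at a non-displaceable pair.

\begin{lem}\label{meet}
If the curves in Theorem \ref{several} are smooth, then $\Lambda=\gamma_1\times\dots\times\gamma_m$ meets $\Theta(N)$.
\end{lem}

\begin{proof}
Each $\gamma_j$ is an embedded essential circle in the cylinder $T^*\T^1$, with $\oint_{\gamma_j}\xi_j\,d\theta_j=2\tau_jA_j$. Let $V$ be the fiberwise translation by $-(\tau_jA_j/\pi)_j$. This symplectomorphism preserves $N$, because $\sum_j\tau_jA_j=0$.

The factors of $V(\Lambda)$ are exact circles, and each is Hamiltonian isotopic to the zero section of its cylinder. Indeed, take any isotopy through embedded circles, and translate it in the fiber direction so that it is exact at all times. Since $V\Theta^{-1}V^{-1}$ is Hamiltonian, the torus $\Lambda'=V\Theta^{-1}(\Lambda)$ is Hamiltonian isotopic to the zero section of $T^*\T^m$.

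By the theorem of Laudenbach and Sikorav \cite{LS,sikorav}, such a Lagrangian has a generating function quadratic at infinity. That is,
$$\Lambda'=\{(\theta,\partial_\theta F(\theta,v)):\partial_vF(\theta,v)=0\}$$
for a smooth function $F$ on some $\T^m\times\R^k$ that equals a nondegenerate quadratic form in $v$ outside a compact set. The restriction of $F$ to $\{\theta_1=\dots=\theta_m\}\times\R^k$ is again quadratic at infinity, so by Morse theory it has a critical point. There $\partial_vF=0$ and $\sum_j\partial_{\theta_j}F=0$. Hence $\Lambda'$ meets $N$, and so $\Lambda$ meets $\Theta(N)$.
\end{proof}

Lemmas \ref{sheet} and \ref{meet} together give the polynomial of Theorem \ref{several} when the curves are smooth.

\section{Proving the theorems}

The inscriptions found above are bounded below in size, so we can now remove the smoothness assumptions.

\begin{proof}[Proof of Theorem \ref{stable}]
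Rescale so that $b=1$, and reparameterize both curves so that $\gamma_0$ has unit speed. Approximate $\gamma$ uniformly by smooth embeddings, which eventually lie within $\delta$ of $\gamma_0$. By Lemma \ref{large}, each of these inscribes a copy of $Q$ whose diameter is bounded below by a positive constant depending only on $Q$. A subsequence of the copies converges to a copy of $Q$ inscribed in $\gamma$ with the same lower bound. Decreasing $\delta$ if necessary, we may assume that this bound is at least $\delta$.
\end{proof}

For the other two theorems, consider a sequence of polynomials $p_k$ of degree $d$, with zeros in the closed unit disc, that satisfy $r/2\le|p_k|\le2R$ on $Q$. Their coefficients are bounded, since $Q$ has more than $d$ points. Their leading coefficients have modulus at least $r/2^{d+1}$, since each monic linear factor has modulus at most $2$ on $Q$. So a subsequence converges to a polynomial of degree exactly $d$ with zeros in the closed unit disc.

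\begin{proof}[Proof of Theorem \ref{several}]
Approximate each $\gamma_j$ from the inside by the images of concentric circles under a Riemann map. These smooth curves converge uniformly to $\gamma_j$ and eventually enclose $0$, and their areas tend to $A_j$. Dilate the approximations of $\gamma_1$ by factors tending to $1$ so that the area relation holds exactly. Eventually all the curves lie in an annulus of ratio less than $\rho(Q)$. The smooth case gives polynomials $p_k$, and a subsequential limit is the required $p$.

Now suppose $R>\rho(Q)r$. There is a polynomial $f$ of degree at most $d$ that has a zero on the unit circle and satisfies $r<|f|<R$ on $Q$. For small $\varepsilon>0$, the function $S=|f|^2-\varepsilon\in\mathcal T$ takes a negative value, while $r^2<S(q_j)<R^2$ for all $j$. Let $\gamma_j$ be the circle $|z|^2=S(q_j)$. The area relation holds by \eqref{relation}. If $p$ had degree at most $d$ and $p(q_j)\in\gamma_j$ for all $j$, then $|p|^2-S\in\mathcal T$ would vanish on $Q$, and hence identically. This is impossible, because $S$ takes a negative value.
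\end{proof}

\begin{proof}[Proof of Theorem \ref{annulus}]
We may assume $R=\rho(Q)r>r$. For small $\varepsilon>0$, choose a smooth function $\chi$ that equals $1$ on $K$ and is supported within distance $\varepsilon$ of $K$. Let $c\in(0,1)$ be a regular value. The component of $\{\chi<c\}$ containing $0$ is bounded, because it misses $K$. Its outer boundary is a smooth Jordan curve that encloses $0$ and lies within $\varepsilon$ of $K$.

Apply the radial map that sends the radii $[r-\varepsilon,R+\varepsilon]$ affinely onto $[r+\varepsilon,R-\varepsilon]$. We get a Jordan curve $\gamma_\varepsilon$ around $0$ that lies within $3\varepsilon$ of $K$ and in an annulus of ratio less than $\rho(Q)$. Since $\sum_j\tau_j=0$, Theorem \ref{several} applies with every $\gamma_j$ equal to $\gamma_\varepsilon$. As $\varepsilon\to0$, a subsequence of the resulting polynomials converges to a polynomial $p$ of degree exactly $d$, with zeros in the closed unit disc, such that $p(Q)\subset K$.
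\end{proof}

\end{document}
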